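# A Short Proof of the Error Bound for $M$-Estimators with Decomposable Regularizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negahban, Ravikumar, Wainwright and Yu bounded the error of a regularized $M$-estimator under two conditions, decomposability and restricted strong convexity. We prove their theorem by moving the gradient of the loss into the regularizer. The resulting asymmetric norm is still decomposable, and one chain of triangle inequalities gives both the location and the size of the error. We obtain the original constants, with a maximum in place of a sum. One correction is necessary: the published bound multiplies the tolerance term by the regularization weight $\lambda$, and in that form it is false. We prove the corrected bound for all $\lambda>0$, and show that the published form is valid in general exactly when $\lambda\ge 4-2\sqrt3$.

## 1. Introduction

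Many estimators in high-dimensional statistics minimize a convex loss plus a multiple of a norm. The Lasso, the group Lasso and nuclear norm regression are all of this type. Their analysis has two goals. One shows that the error lies in a restricted set, and then that the curvature of the loss on this set forces the error to be small. Theorem 1 of Negahban, Ravikumar, Wainwright and Yu [1] does this for all decomposable norms at once. This paper asks how little is needed to prove it.

### Past Work

The proof in the supplement to [1] starts from two deviation inequalities, one for the regularizer and one for the loss. Together they place the error in the restricted set. A further lemma uses the star shape of this set to reduce the problem to a sphere, on which the objective is bounded below by a quadratic. Textbook accounts of the framework appear in [4, Chapter 9] and [5].

The shortest earlier route known to us omits the sphere and works at the estimator itself. We call it the *direct argument*. It is standard for the Lasso [2, 3], and versions for other norms are given by van de Geer [6], Banerjee et al. [7], and Bellec, Lecué and Tsybakov [8]. It bounds the increment of the penalty and the noise term separately, splits the noise bound between two subspaces, and recombines the pieces.

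From this line of work we take the comparison of objective values and the splitting of vectors along the two subspaces. The function that we use, a norm plus a small linear form, is familiar in geometry from Randers metrics [11]. Asymmetric penalties are studied by Luu, Fadili and Chesneau [9]. Bellec's noise barrier [10] also treats noise minus penalty as a single object, in order to prove lower bounds.

### Our Contributions

Our proof rests on the observation that *adding a linear form to a regularizer preserves decomposability*. The noise can therefore be made part of the regularizer before any estimate is made. What remains is a noiseless problem, for which one estimate suffices. That estimate has two nonnegative terms on its left side. Dropping one gives the restricted set, and dropping the other gives the rate. We have not seen the theorem proved in this way. The argument uses no lemma from [1] or elsewhere.

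Section 2 gives the assumptions and defines the tilted regularizer. Section 3 states and proves the theorem. Section 4, which the proof does not need, determines when the tolerance term can be written as it is in [1].

## 2. Problem Formulation and a Key Property

### 2.1 The Estimator and the Assumptions

Equip $\mathbb R^p$ with an inner product and its induced norm $\|\cdot\|$. Given a loss $\mathcal L$, a regularizer $\mathcal R$ and a weight $\lambda>0$, consider

$$
\widehat\theta\in\arg\min_{\theta\in\mathbb R^p}F(\theta),\qquad F(\theta):=\mathcal L(\theta)+\lambda\mathcal R(\theta). \tag{1}
$$

The data are fixed throughout. In [1] the target $\theta^*$ minimizes the population risk, but for our bounds it may be any vector. Write

$$
g:=\nabla\mathcal L(\theta^*),\qquad 
\delta\mathcal L(\Delta):=\mathcal L(\theta^*+\Delta)-\mathcal L(\theta^*)-\langle g,\Delta\rangle .
$$

Fix subspaces $\mathcal M\subseteq\overline{\mathcal M}$, and denote orthogonal projections by subscripts. Set

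$$
\rho:=\mathcal R(\theta^*_{\mathcal M^\perp}),\qquad 
\Psi:=\sup\{\mathcal R(u): u\in\overline{\mathcal M},\ \|u\|\le1\},
$$

so that $\Psi$ is the subspace compatibility constant of $\overline{\mathcal M}$. The restricted set is

$$
\mathbb C:=\bigl\{\Delta:\ \mathcal R(\Delta_{\overline{\mathcal M}^\perp})\le3\mathcal R(\Delta_{\overline{\mathcal M}})+4\rho\bigr\}.
$$

Our assumptions are exactly those of [1, Theorem 1].

**(G1)** $\mathcal R$ is a norm, and it is *decomposable*: $\mathcal R(a+v)=\mathcal R(a)+\mathcal R(v)$ for all $a\in\mathcal M$ and $v\in\overline{\mathcal M}^\perp$.

**(G2)** $\mathcal L$ is convex and differentiable. It satisfies *restricted strong convexity* with curvature $\kappa>0$ and tolerance $\tau$:

$$
\delta\mathcal L(\Delta)\ge\kappa\|\Delta\|^2-\tau^2\qquad\text{for all }\Delta\in\mathbb C. \tag{2}
$$

**(G3)** $\lambda\ge2\mathcal R^*(g)$, where $\mathcal R^*$ is the dual norm. Equivalently, $|\langle g,w\rangle|\le\frac\lambda2\mathcal R(w)$ for all $w$.

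In this notation, the conclusion printed in [1] is

$$
\|\widehat\theta-\theta^*\|^2\le\frac{9\lambda^2\Psi^2}{\kappa^2}+\frac{2\lambda\tau^2+4\lambda\rho}{\kappa}. \tag{3}
$$

### 2.2 Tilting the Regularizer

**Definition 1.** The *tilted regularizer* is $N(w):=\lambda\mathcal R(w)+\langle g,w\rangle$.

A linear form is additive, so $N$ inherits both the triangle inequality and decomposability from $\mathcal R$. It need not be symmetric, but

$$
N(w)+N(-w)=2\lambda\mathcal R(w)
\qquad\text{and}\qquad
\tfrac\lambda2\mathcal R(w)\le N(w)\le\tfrac{3\lambda}2\mathcal R(w). \tag{4}
$$

The first relation holds because the linear terms cancel, and the second is (G3) restated. By the definitions of $\delta\mathcal L$ and $N$,

$$
F(\theta)-F(\theta^*)=\delta\mathcal L(\theta-\theta^*)+N(\theta)-N(\theta^*). \tag{5}
$$

Thus (1) is a problem with penalty $N$ whose loss is minimized exactly at $\theta^*$.

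**Example 1 (The $\ell_1$-norm).** With the usual inner product, $N(w)=\sum_j(\lambda|w_j|+g_jw_j)$. This is a weighted $\ell_1$-penalty, with weight $\lambda+g_j$ when $w_j>0$ and $\lambda-g_j$ when $w_j<0$. The noise only changes the weights.

## 3. Bounds for General $M$-Estimators

**Theorem 1.** *Under (G1)–(G3), the error $\Delta=\widehat\theta-\theta^*$ of any solution of (1) belongs to $\mathbb C$ and satisfies*

$$
\kappa\|\Delta\|^2\le\tfrac32\lambda\Psi\|\Delta\|+\tau^2+2\lambda\rho. \tag{6}
$$

*In particular,*

$$
\|\Delta\|^2\le\max\left\{\frac{9\lambda^2\Psi^2}{\kappa^2},\ \frac{2\tau^2+4\lambda\rho}{\kappa}\right\}. \tag{7}
$$

**Remarks.** (a) The inclusion $\Delta\in\mathbb C$ is Lemma 1 of [1]. Here it is part of the conclusion.

(b) The bound (7) immediately implies (3) if $\tau=0$ or $\lambda\ge1$. Every problem can be normalized to $\lambda=1$ by dividing $F$ by $\lambda$. Without a restriction of this kind, the term $2\lambda\tau^2$ in (3) is incorrect, as Section 4 shows.

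**Proof of Theorem 1.** Write $\theta^*=a+b$ with $a\in\mathcal M$, $b\in\mathcal M^\perp$, and $\Delta=u+v$ with $u\in\overline{\mathcal M}$, $v\in\overline{\mathcal M}^\perp$. Then $a+v=\widehat\theta-u-b$, so the triangle inequality and decomposability give

$$
\begin{aligned}
N(\theta^*)+N(v)&\le N(a)+N(v)+N(b)\\
&=N(\widehat\theta-u-b)+N(b)\\
&\le N(\widehat\theta)+N(-u)+N(-b)+N(b).
\end{aligned}
$$

By (5) and optimality, $\delta\mathcal L(\Delta)\le N(\theta^*)-N(\widehat\theta)$. Hence, by (4),

$$
\boxed{\ \delta\mathcal L(\Delta)+\tfrac\lambda2\mathcal R(v)\le\tfrac{3\lambda}2\mathcal R(u)+2\lambda\rho.\ } \tag{8}
$$

Both terms on the left are nonnegative, the first by convexity. Dropping the first gives $\Delta\in\mathbb C$, so (2) applies. Dropping the second then gives (6), since $\mathcal R(u)\le\Psi\|u\|\le\Psi\|\Delta\|$.

Finally, either $\|\Delta\|\le3\lambda\Psi/\kappa$, or the term $\frac32\lambda\Psi\|\Delta\|$ in (6) is at most $\frac\kappa2\|\Delta\|^2$. These two cases give the two entries of (7). ∎

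The proof explains the constants in $\mathbb C$. The number $3$ is the ratio of the upper and lower bounds on $N$. The number $4$ is the ratio of the round trip $N(b)+N(-b)$ to the lower bound $\frac\lambda2\mathcal R(b)$.

Two variants of the theorem are used in [1]. The first concerns targets that lie in the model subspace.

**Corollary 1.** *If, in addition, $\theta^*\in\mathcal M$ and $\tau=0$, then*

$$
\|\Delta\|\le\frac{3\lambda\Psi}{2\kappa}\qquad\text{and}\qquad\mathcal R(\Delta)\le\frac{6\lambda\Psi^2}{\kappa}.
$$

**Proof.** Here $\rho=0$, so (6) gives the first bound. Since $\Delta\in\mathbb C$, we have $\mathcal R(\Delta)\le4\mathcal R(u)\le4\Psi\|\Delta\|$, which gives the second. ∎

The second variant requires curvature only near the target, as is needed for generalized linear models. It follows by the standard device of shrinking along a segment, which is also used in [1].

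**Corollary 2.** *Let $t>0$ satisfy $\kappa t^2>\frac32\lambda\Psi t+\tau^2+2\lambda\rho$. Theorem 1 remains true if (2) is assumed only for vectors in $\mathbb C$ of norm at most $t$.*

**Proof.** The proof of Theorem 1 applies to any point $\theta$ with $F(\theta)\le F(\theta^*)$, and it uses (2) only at $\theta-\theta^*$. By convexity, every point of the segment from $\theta^*$ to $\widehat\theta$ is such a point. If $\|\Delta\|>t$, the point of this segment at distance $t$ from $\theta^*$ would violate (6). So $\|\Delta\|\le t$, and the proof applies to $\widehat\theta$. ∎

## 4. The Tolerance Term

Multiplying $F$ by $c>0$ leaves the estimator unchanged and multiplies each of $\lambda$, $\kappa$ and $\tau^2$ by $c$. The bound (7) is invariant under this operation, but the term $2\lambda\tau^2/\kappa$ in (3) is not. This leads to a counterexample even for the Lasso.

**Example 2 (A noiseless Lasso).** In Euclidean $\mathbb R^2$, let $\mathcal R=\|\cdot\|_1$, and let $\mathcal M=\overline{\mathcal M}$ be the first coordinate axis. Take $\mathcal L(\theta)=19\theta_1^2$ and $\theta^*=(0,1)$, which minimizes $\mathcal L$. Then $g=0$ and $\Psi=\rho=1$.

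On $\mathbb C$ we have $|\Delta_2|\le3|\Delta_1|+4$, and hence $\|\Delta\|^2\le19\Delta_1^2+32$. So (G1)–(G3) hold for every $\lambda>0$, with $\kappa=1$ and $\tau^2=32$. The solution is $\widehat\theta=0$, and (3) asserts that $1\le9\lambda^2+68\lambda$. This fails at $\lambda=1/100$.

Nevertheless, Theorem 1 yields the published statement at every value of $\lambda$ for which that statement is true.

**Proposition 1.** *Let $\lambda_0:=4-2\sqrt3\approx0.536$.*

*(a) If $\lambda\ge\lambda_0$, then (G1)–(G3) imply (3).*

*(b) For every $\lambda\in(0,\lambda_0)$, there is a problem satisfying (G1)–(G3) with a solution that violates (3).*

**Proof.** Since $\lambda_0^2/4=2\lambda_0-1$, all real $A$ and $x$ satisfy

$$
4A^2+2\lambda_0(x^2-Ax)-x^2=\bigl(2A-\tfrac12\lambda_0x\bigr)^2\ge0. \tag{9}
$$

(a) Take $x=\|\Delta\|$ and $A=3\lambda\Psi/(2\kappa)$. By (6), $x^2-Ax\le(\tau^2+2\lambda\rho)/\kappa$. Then (9) gives

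$$
\|\Delta\|^2\le\frac{9\lambda^2\Psi^2}{\kappa^2}+\frac{2\lambda_0\tau^2+4\lambda_0\lambda\rho}{\kappa}.
$$

This implies (3), because $\lambda_0\le\min\{1,\lambda\}$.

(b) Take $p=1$, $\mathcal R=|\cdot|$ and $\mathcal M=\overline{\mathcal M}=\mathbb R$, so that $\Psi=1$, $\rho=0$ and $\mathbb C=\mathbb R$. Put $x=4/\lambda_0>1$ and $\kappa=3\lambda/2$. For $\varepsilon\in(0,1)$, let $\phi$ be the even function with $\phi(0)=0$ and

$$
\phi'(t)=\min\{t/\varepsilon,1\}+2(1+1/\varepsilon)(t-x)_+\qquad(t\ge0).
$$

It is convex and differentiable. Set $\theta^*=2x$ and

$$
\mathcal L(\theta)=\kappa\,\phi(\theta-\theta^*)+Z\theta,
$$

where $Z=\pm\lambda/2$ with equal probability. Then $\theta^*$ minimizes the population risk, and $g=Z$ satisfies (G3).

To check (2), let $t\ge0$ and $s=(t-x)_+$. We have

$$
\phi(t)\ge t-\tfrac\varepsilon2+(1+\tfrac1\varepsilon)s^2
\qquad\text{and}\qquad
t^2-t\le x^2-x+(2x-1)s+s^2 .
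$$

Since $(2x-1)s-s^2/\varepsilon\le\varepsilon(x-\frac12)^2$, it follows that

$$
t^2-\phi(t)\le x^2-x+\tfrac\varepsilon2+\varepsilon(x-\tfrac12)^2\le x^2-x+\varepsilon x^2 .
$$

As $\phi$ is even, (2) holds with $\tau^2=\kappa(x^2-x+\varepsilon x^2)$.

When $Z=\lambda/2$, we have $F'(x)=-\kappa+\lambda/2+\lambda=0$. So $\widehat\theta=x$ is a solution, and its error has size $x$. The bound (3) would give

$$
x^2\le4+2\lambda(x^2-x+\varepsilon x^2).
$$

But (9) with $A=1$ shows that $x^2=4+2\lambda_0(x^2-x)$. Since $\lambda<\lambda_0$, these are incompatible for small $\varepsilon$. ∎

**Remark.** The correction does not change the rate for $\ell_q$-balls in [1, Corollary 3], where a positive tolerance is used. Treat the noise level and the design constants there as fixed. The choices made in that proof give $\tau^2\asymp(\lambda\rho)^2$ and $\lambda\rho\lesssim R_q(\log p/n)^{1-q/2}\le1$. Hence $\tau^2\lesssim\lambda\rho$, and the tolerance term in (7) is absorbed by the approximation term.

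## 5. Discussion

Compared with the original proof, ours replaces two deviation inequalities by a single chain, and it needs neither the star shape of $\mathbb C$ nor the reduction to a sphere. The direct argument is already short, so the saving over it is smaller. Condition (G3) is still used, through (4), but there is no noise term to carry, split and recombine with the penalty. Inequality (8), which the direct argument assembles from those pieces, becomes the triangle inequality for $N$ applied to a noiseless problem.

The proof also shows which assumptions can be relaxed. Differentiability can be dropped by letting $g$ be any subgradient at $\theta^*$ for which (2) and (G3) hold. Optimality enters only through $F(\widehat\theta)\le F(\theta^*)$. The same bounds therefore hold under side constraints that $\theta^*$ satisfies, and for any iterate of an algorithm whose objective value has reached $F(\theta^*)$.
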